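\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist[enumerate]{label={\upshape(\roman*)}}

\begin{document}

\title[The optimal order of multilinear Fourier integral operators]
{On the optimal order of certain multilinear Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
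We find the largest order $m$ for which all $N$-linear Fourier integral operators with amplitudes in $S^m_{1,\delta}(n,N)$ and strongly non-degenerate phases in $\Phi^2$ map $h^{p_1}\times\dots\times h^{p_N}$ globally into $L^r$. The result covers all $n/(n+1)<p_j\leq\infty$ and includes the end-point. It extends the $L^2\times L^2\to L^1$ theorem of S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach. We also find the critical order of bilinear wave operators for all such exponents. It turns out to be different, and this answers a question of T.~Kato, A.~Miyachi and N.~Tomita.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{multilinear Fourier integral operators}
\[
T_\sigma^{\varphi_1,\dots,\varphi_N}(f_1,\dots,f_N)(x)=\frac1{(2\pi)^{nN}}\int\sigma(x,\Xi)\prod_{j=1}^N\widehat f_j(\xi_j)e^{i\varphi_j(x,\xi_j)}\dd\Xi .
\]
Here $\Xi=(\xi_1,\dots,\xi_N)\in\R^{nN}$, the $f_j$ are Schwartz functions on $\R^n$, and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$. The \emph{amplitude} $\sigma$ is taken from a H\"ormander class, and the \emph{phases} $\varphi_j$ from a class introduced by D.~Dos Santos Ferreira and W.~Staubach \cite{DSFS}.

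\begin{defn}
For $m\in\R$ and $0\leq\delta<1$, the class $S^m_{1,\delta}(n,N)$ consists of the smooth functions $\sigma$ on $\R^n\times\R^{nN}$ with
\[
|\partial_\Xi^\alpha\partial_x^\beta\sigma(x,\Xi)|\leq C_{\alpha,\beta}(1+|\Xi|)^{m-|\alpha|+\delta|\beta|}
\]
for all $\alpha,\beta$. We write $S^m$ for the set of $x$-independent members of $S^m_{1,0}(n,1)$.
\end{defn}

\begin{defn}
The class $\Phi^2$ consists of the smooth real functions $\varphi(x,\xi)$ on $\R^n\times(\R^n\setminus\{0\})$, positively homogeneous of degree one in $\xi$, with
\[
|\partial_\xi^\alpha\partial_x^\beta\varphi(x,\xi)|\leq C_{\alpha,\beta}|\xi|^{1-|\alpha|}\qquad\text{whenever }|\alpha|+|\beta|\geq2 .
\]
Such a phase is \emph{strongly non-degenerate} if $\inf|\det\partial^2_{x,\xi}\varphi|>0$.
\end{defn}

We denote the local Hardy spaces by $h^p$, so that $h^p=L^p$ for $1<p<\infty$, and we let $h^\infty$ stand for $\bmo$. The linear theory rests on the theorem of A.~Seeger, C.~Sogge and E.~Stein \cite{SSS}. We shall use the following global version, due to A.~Israelsson, S.~Rodr\'iguez-L\'opez and W.~Staubach \cite{IRS} (see also M.~Ruzhansky and M.~Sugimoto \cite{RuS}). It is shown in \cite{IRS} that the range of $q$ cannot be enlarged.

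\begin{thm}\label{SSS}
Let $n\geq2$ and $n/(n+1)<q\leq\infty$, and let $\varphi\in\Phi^2$ be strongly non-degenerate. If $a\in S^{-(n-1)|1/q-1/2|}$, then $T_a^\varphi$ is bounded on $h^q$, with norm controlled by a seminorm of $a$.
\end{thm}

The multilinear problem is to decide for which orders $m$ one has
\begin{equation}\label{bound}
\|T_\sigma^{\varphi_1,\dots,\varphi_N}(f_1,\dots,f_N)\|_{L^r}\leq C\prod_{j=1}^N\|f_j\|_{h^{p_j}},\qquad\frac1r=\sum_{j=1}^N\frac1{p_j},
\end{equation}
where $L^r$ is to be read as $\bmo$ if $r=\infty$. The results are conveniently expressed in terms of
\[
A=\sum_{p_j<2}\Big(\frac1{p_j}-\frac12\Big)\qquad\text{and}\qquad B=\sum_{p_j\geq2}\Big(\frac12-\frac1{p_j}\Big).
\]

The first bilinear estimates, due to L.~Grafakos and M.~Peloso \cite{GP}, were local, in the sense that $\sigma$ has compact support in $x$. Global ones for $m<-(n-1)(A+B)$ were obtained by Rodr\'iguez-L\'opez and Staubach \cite{RS}. Our starting point is the following end-point theorem of S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach \cite{RRS1}.

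\begin{thm}\label{RRS}
If $\varphi_1,\varphi_2\in\Phi^2$ are strongly non-degenerate and $\sigma\in S^0_{1,0}(n,2)$, then \eqref{bound} holds for $p_1=p_2=2$.
\end{thm}

The same authors reached the order $-(n-1)(A+B)$ in local bilinear estimates \cite{RRS2}. In \cite{RRS3} they proved global multilinear estimates for phases $x\cdot\xi+\phi_j(\xi)$, allowing a further phase in $\xi_1+\dots+\xi_N$, and again the order is the sum of the linear orders. T.~Kato, A.~Miyachi and N.~Tomita found that one can do better. For $N=2$, $\delta=0$ and $1\leq p_1,p_2\leq\infty$ (with $H^1$, $L^\infty$ and $\mathrm{BMO}$ at the ends of the scale) they obtained the order
\[
m_*=-(n-1)\max\{A,B\}-\min\{A,B\},
\]
globally for Fourier multipliers \cite{KMT1} and locally for general phases \cite{KMT2}. Using the wave phase $x\cdot\xi+|\xi|$, they showed that $m_*$ is optimal when $AB=0$ or $A=B$. They left open whether it is optimal for this phase in the remaining cases; see the discussion following Theorem 1.5 in \cite{KMT1}.

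Our first theorem extends Theorem \ref{RRS} to any number of functions and to the whole range of exponents, with the best possible order in every case.

\begin{thm}\label{main}
Let $n,N\geq2$, $0\leq\delta<1$ and $n/(n+1)<p_1,\dots,p_N\leq\infty$.
\begin{enumerate}
\item If $m\leq m_*$, then \eqref{bound} holds for all $\sigma\in S^m_{1,\delta}(n,N)$ and all strongly non-degenerate $\varphi_1,\dots,\varphi_N\in\Phi^2$.
\item If $m>m_*$, then \eqref{bound} fails for some $x$-independent $\sigma\in S^m_{1,0}(n,N)$ and some phases in $\Phi^2$ of the form $x\cdot\xi+\phi_j(\xi)$.
\end{enumerate}
\end{thm}

For $n=1$ our proof gives \eqref{bound} with $m=0$ whenever all $p_j$ lie in $(1,\infty)$, so Theorem \ref{RRS} is recovered in every dimension. Our second theorem determines the critical order for the wave phase itself.

\begin{thm}\label{wave}
Let $n\geq2$, $N=2$, $0\leq\delta<1$, $n/(n+1)<p_1,p_2\leq\infty$ and $\varphi_1=\varphi_2=x\cdot\xi+|\xi|$. Set
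\[
s=\max\Big\{(n-1)A+B,\ \ A+\frac n2B,\ \ (n-1)B-(n-2)A\Big\}.
\]
\begin{enumerate}
\item If $m<-s$, then \eqref{bound} holds for all $\sigma\in S^m_{1,\delta}(n,2)$. The same is true for $m=-s$ if $B\leq2A$, or $A=0$, or $n=2$.
\item If $m>-s$, then \eqref{bound} fails for some $x$-independent $\sigma\in S^m_{1,0}(n,2)$.
\end{enumerate}
\end{thm}

The counterexamples remain valid for the spaces used in \cite{KMT1}. The answer to the question raised there is therefore that $m_*$ fails to be optimal for the wave phase exactly when $n\geq3$ and $0<A<B$. For instance, for $L^{8/5}\times L^\infty\to L^{8/5}$ in $\R^3$, the order in \cite{RRS2} is $-5/4$ and that in \cite{KMT1} is $-9/8$, while the critical order is $-7/8$. We do not decide whether the value $m=-s$ itself is allowed when $n\geq3$ and $0<2A<B$.

To prove Theorem \ref{main} we separate the frequency variables in the manner of R.~Coifman and Y.~Meyer \cite{CM} and work on one unit cube at a time. There, integrability can be moved from one factor to another, an idea that appears in the $h^1\times L^\infty$ estimate of \cite{KMT2}. The frequency scales are summed in the sequence spaces of M.~Frazier and B.~Jawerth \cite{FJ}. When $B>2A$, Theorem \ref{wave} needs a different argument, in which one wave is regarded as a weight for the other. We prove the resulting weighted inequality by combining a simple broad--narrow decomposition, in the spirit of J.~Bourgain and L.~Guth \cite{BG}, with a Strichartz-type estimate for the restriction of a wave to a unit sphere. Estimating one wave on the front of another is reminiscent of T.~Tao's work \cite{Tao} on bilinear restriction.

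We write $X\lesssim Y$ for $X\leq CY$ with an inessential constant $C$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. We put $\p{x}=(1+|x|^2)^{1/2}$, and $M$ denotes an exponent that may be taken arbitrarily large. The side length of a cube $Q$ is $\ell(Q)$. We fix a smooth $\psi_0$ that equals one for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$, and set $\psi_k=\psi_0(2^{-k}\cdot)-\psi_0(2^{1-k}\cdot)$ for $k\geq1$.

\section{The Proof of Theorem \ref{main} (i)}

All phases are henceforth strongly non-degenerate members of $\Phi^2$. Euler's identity $\nabla_x\varphi=(\partial^2_{x,\xi}\varphi)\xi$ provides a constant $C_0\geq1$ such that each of the given phases satisfies
\begin{equation}\label{C0}
C_0^{-1}|\xi|\leq|\nabla_x\varphi(x,\xi)|\leq C_0|\xi|.
\end{equation}
We shall show that local linear estimates always combine into a global multilinear one.

\begin{defn}
Let $p,q\in(n/(n+1),\infty]$ and $\gamma\geq0$, where $\gamma=0$ is allowed only if $1<q<\infty$. The triple $(p,q,\gamma)$ is \emph{admissible} for $\varphi$ if
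\[
\|T_a^\varphi f\|_{h^q}\lesssim\|f\|_{h^p}
\]
for all $a\in S^{-\gamma}$ and all smooth $f$ supported in a cube of side $2$, with a constant that is controlled by a seminorm of $a$ and independent of the cube.
\end{defn}

\begin{prop}\label{transfer}
Let $N\geq2$, let $(p_j,q_j,\gamma_j)$ be admissible for $\varphi_j$, and suppose that $\sum1/q_j=\sum1/p_j$. Then \eqref{bound} holds for all $\sigma\in S^m_{1,\delta}(n,N)$ with $m=-\sum\gamma_j$.
\end{prop}

Let us first deduce Theorem \ref{main} (i). Put $t=\min\{A,B\}$. Choose $q_j$ between $p_j$ and $2$ so that the numbers $t_j=|1/p_j-1/q_j|$ add up to $t$ over the indices with $p_j<2$, and also over those with $p_j\geq2$. Then $\sum1/q_j=1/r$. Set
\[
\gamma_j=(n-1)\Big|\frac1{q_j}-\frac12\Big|+\begin{cases}nt_j&\text{if }p_j<2,\\0&\text{if }p_j\geq2.\end{cases}
\]
If $p_j<2$, then $\p{D}^{-nt_j}$ maps $h^{p_j}$ into $h^{q_j}$ by Sobolev embedding. If $p_j\geq2$, then $\|f\|_{h^{q_j}}\lesssim\|f\|_{h^{p_j}}$ for $f$ supported in a cube of side $2$, by the H\"older or John--Nirenberg inequality. In both cases Theorem \ref{SSS} shows that $(p_j,q_j,\gamma_j)$ is admissible. Finally, $\sum\gamma_j=(n-1)(A+B-2t)+nt=-m_*$, as required.

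For the proof of Proposition \ref{transfer} we need some sequence spaces. Given continuous functions $F=(F_k)_{k\geq0}$, let $F_k^\sharp(x)$ be the supremum of $|F_k|$ over the dyadic cube of side $2^{-k}$ containing $x$. For $0<q<\infty$ and $0<t\leq\infty$ put
\[
\|F\|_{q,t}=\Big\|\Big(\sum_k(F_k^\sharp)^t\Big)^{1/t}\Big\|_{L^q},\qquad
\|F\|_{\infty,t}=\sup_{Q\text{ dyadic}}\Big(\frac1{|Q|}\int_Q\sum_{2^{-k}\leq\ell(Q)}(F_k^\sharp)^t\Big)^{1/t},
\]
with suprema when $t=\infty$. Fix $0<c<1$. By \cite[Sections 2 and 5]{FJ}, for all $0<q,t\leq\infty$,
\[
\|F\|_{q,t}\approx\inf\Big\|\Big(\sum_k\sum_{\ell(Q)=2^{-k}}(F_k^\sharp\one_{E_Q})^t\Big)^{1/t}\Big\|_{L^q},
\]
the infimum being over all choices of sets $E_Q\subset Q$ with $|E_Q|>c|Q|$. Intersecting such sets and applying H\"older's inequality, we get
\begin{equation}\label{holder}
\|(F_kG_k)_k\|_{q,t}\lesssim\|F\|_{q_1,t_1}\|G\|_{q_2,t_2},\qquad\frac1q=\frac1{q_1}+\frac1{q_2},\quad\frac1t=\frac1{t_1}+\frac1{t_2}.
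\end{equation}
We also use the Littlewood--Paley inequalities in the following form. If $\Pi\in\mathcal C_0^\infty(\R^n\setminus\{0\})$ and $\Pi_k=\Pi(2^{-k}D)$, then
\begin{align}
\|(\Pi_kg)_k\|_{q,2}&\lesssim\|g\|_{h^q}&&(0<q\leq\infty),\label{analysis}\\
\Big\|\sum_k\Pi_kF_k\Big\|_{L^r}&\lesssim\|F\|_{r,2}&&(0<r<\infty).\label{synthesis}
\end{align}
For \eqref{analysis} see \cite{FJ}. For \eqref{synthesis}, note that $|\Pi_kF_k|^\eps\lesssim\mathcal M((F_k^\sharp)^\eps)$ for $0<\eps<1$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then apply the square function characterisation of $h^r$ and the Fefferman--Stein maximal inequality.

Fix $\chi\in\mathcal C_0^\infty(\R^n)$ equal to one on $[-2,2]^n$. For $z\in\Z^n$ write $\chi_z=\chi(\cdot-z)$ and $Q_z=z+[-2,2]^n$. The next theorem, whose proof is given in Section \ref{sec:linear}, contains all that we need about linear operators.

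\begin{thm}\label{linear}
Let $(p,q,\gamma)$ be admissible for $\varphi$ and let $f$ be a Schwartz function. There are numbers $\cN(z)\geq0$ with $\|\cN\|_{\ell^p(\Z^n)}\lesssim\|f\|_{h^p}$ such that, for every $z$ and every $\theta\in\mathcal C_0^\infty(B(0,1))$, the functions
\[
F_k=2^{-k\gamma}\chi_z\,T^\varphi_{\theta(2^{-k}\cdot)}f
\]
have the following properties.
\begin{enumerate}
\item $\|F\|_{q,\infty}\lesssim\cN(z)$. If $\gamma>0$ or $\theta(0)=0$, then $\|F\|_{q,2}\lesssim\cN(z)$.
\item $\|\widehat F_k\|_{L^1}\lesssim2^{k(2n+1)}\cN(z)$. If $\theta$ is supported in $\{c_1\leq|\xi|\leq c_2\}$ for fixed $0\leq c_1<c_2$, then the integral of $\p{\eta}|\widehat F_k(\eta)|$ over the complement of
\[
\{c_1/(8C_0)\leq2^{-k}|\eta|\leq8C_0c_2\}
\]
is $O(2^{-kM}\cN(z))$.
\end{enumerate}
The constants are independent of $z$ and $k$, and are controlled by a $\mathcal C^L$-norm of $\theta$ for some $L$.
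\end{thm}

\begin{proof}[Proof of Proposition \ref{transfer}]
Write $1=\Psi_0(\Xi)+\sum_{k\geq1}\Psi(2^{-k}\Xi)$ with smooth functions $\Psi_0$ supported in $\{|\Xi|\leq1/2\}$ and $\Psi$ supported in $\{1/8\leq|\Xi|\leq1/2\}$. Let $\eps>0$ be small, depending on $N$ and $C_0$. Then $\Psi$ is the sum, over the non-empty sets $J\subset\{1,\dots,N\}$, of
\[
\Psi_J(\Xi)=\Psi(\Xi)\prod_{j\in J}(1-\psi_0(\xi_j/\eps))\prod_{j\notin J}\psi_0(\xi_j/\eps).
\]
Given $J$, choose $\theta_j\in\mathcal C_0^\infty(B(0,1))$ with $\prod\theta_j(\xi_j)=1$ on the support of $\Psi_J$. We may arrange that $\theta_j(0)=0$ for $j\in J$, that $\theta_j$ is supported in $\{|\xi|\leq3\eps\}$ for $j\notin J$, and that $\theta_j$ is supported in $\{|\xi|\geq1/20\}$ if $J=\{j\}$. A Fourier expansion on $[-\pi,\pi]^{nN}$ gives
\[
\sigma(x,\Xi)\Psi_J(2^{-k}\Xi)=2^{km}\sum_{u\in\Z^{nN}}c_{k,u}(x)\prod_{j=1}^Ne^{i2^{-k}u_j\cdot\xi_j}\theta_j(2^{-k}\xi_j),
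\]
where $|\partial^\beta c_{k,u}|\lesssim\p{u}^{-M}2^{k\delta|\beta|}$. On $Q_z$, the contribution of the pair $(J,u)$ to our operator is therefore
\[
\sum_{k\geq1}H_k,\qquad H_k=\chi_zc_{k,u}\prod_{j=1}^NF_{j,k}.
\]
Here $F_{j,k}$ and $\cN_j$ are the objects that Theorem \ref{linear} associates to $\varphi_j$, $f_j$ and $\theta(\xi)=e^{iu_j\cdot\xi}\theta_j(\xi)$. The constants in that theorem grow polynomially in $u$, which is absorbed by the decay of $c_{k,u}$. Put $\mathcal P=\p{u}^{-M}\prod_j\cN_j(z)$. We claim that
\begin{equation}\label{local}
\Big\|\sum_kH_k\Big\|_{L^r(Q_z)}\lesssim\mathcal P\quad\text{if }r<\infty,\qquad\Big\|\sum_kH_k\Big\|_{\bmo}\lesssim\mathcal P\quad\text{if }r=\infty.
\end{equation}
The amplitude $\sigma\Psi_0$ is expanded in the same way. For each $u$ it produces a single term, whose $\mathcal C^1$-norm is $O(\mathcal P)$ by Theorem \ref{linear} (ii). So, granted \eqref{local}, we obtain \eqref{bound} by summing in $u$ and $J$ and using $\|\prod\cN_j\|_{\ell^r}\leq\prod\|\cN_j\|_{\ell^{p_j}}$. For $r=\infty$, note that every cube of side at most one lies in some $Q_z$.

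Suppose that $r<\infty$ and $J$ has at least two elements. Then two of the factors satisfy the $\|\cdot\|_{q_j,2}$ estimate of Theorem \ref{linear}, and the rest satisfy the $\|\cdot\|_{q_j,\infty}$ estimate. By \eqref{holder} we have $\|H\|_{r,1}\lesssim\mathcal P$, which implies \eqref{local}.

Suppose that $r<\infty$ and $J=\{j\}$. Now \eqref{holder} gives $\|H\|_{r,2}\lesssim\mathcal P$. The function $\widehat H_k$ is a convolution of $N+1$ functions whose $L^1$-norms grow at most like a power of $2^k$. Up to errors that decay in $L^1$ faster than any power of $2^k$, the function $\widehat F_{j,k}$ is supported where $1/(160C_0)\leq2^{-k}|\eta|\leq8C_0$, and the other $N$ functions are supported where $2^{-k}|\eta|\leq24C_0\eps$. For $\chi_zc_{k,u}$ this uses $\delta<1$. As $\eps$ is small, there is a fixed $\Pi\in\mathcal C_0^\infty(\R^n\setminus\{0\})$ with
\[
\|H_k-\Pi_kH_k\|_{L^\infty}\lesssim2^{-k}\mathcal P .
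\]
Hence \eqref{local} follows from \eqref{synthesis}.

Finally, if $r=\infty$, then every $q_j$ is infinite and every $\gamma_j$ is positive. Since $N\geq2$, we get $\|H\|_{\infty,1}\lesssim\mathcal P$. Theorem \ref{linear} and Bernstein's inequality also give $\|\nabla H_k\|_{L^\infty}\lesssim2^k\mathcal P$. Let $Q$ be a cube with $\ell(Q)\leq1$. The sum of $|H_k|$ over $2^{-k}\leq\ell(Q)$ has average $O(\mathcal P)$ on $Q$. The sum of the remaining $H_k$ has oscillation $O(\mathcal P)$ on $Q$, and is empty if $\ell(Q)=1$. This proves \eqref{local}.
\end{proof}

\section{Proof of Theorem \ref{linear}}\label{sec:linear}

Let $Y(x)=\nabla_\xi\varphi(x,e_1)$. The Jacobian matrix of $Y$ is bounded and has a bounded inverse, so $Y$ is a bi-Lipschitz map of $\R^n$ onto itself by Hadamard's theorem. Since $\Sph^{n-1}$ is connected, $\nabla_\xi\varphi(x,\xi)-Y(x)$ is bounded. By Euler's identity and \eqref{C0}, the function $\varphi_z(x,\xi)=\varphi(x,\xi)-Y(z)\cdot\xi$ therefore satisfies
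\begin{equation}\label{reduced}
|\partial_\xi^\alpha\partial_x^\beta\varphi_z(x,\xi)|\lesssim|\xi|^{1-|\alpha|}\qquad\text{for all }\alpha,\beta\text{ and }x\in\operatorname{supp}\chi_z,
\end{equation}
uniformly in $z$.

Write $f=\sum_{\nu\in\Z^n}f_\nu$, using a smooth partition of unity formed by the integer translates of a function supported in $[-1,1]^n$. The $\ell^p$-norm of $(\|f_\nu\|_{h^p})_\nu$ is $O(\|f\|_{h^p})$. For $p<\infty$ this is the localisation principle \cite[Section 2.4.7]{Tr}, and for $p=\infty$ it says that test functions multiply $\bmo$. Define
\[
\cN(z)=\sum_\nu\p{\nu-Y(z)}^{-n-1}\|f_\nu\|_{h^p}.
\]
As $p>n/(n+1)$, the rows and columns of the matrix appearing here are bounded in $\ell^{\min\{1,p\}}$. Hence $\|\cN\|_{\ell^p}\lesssim\|f\|_{h^p}$. The condition $p>n/(n+1)$ also gives, by duality,
\begin{equation}\label{pairing}
\Big|\int g\phi\Big|\lesssim\|g\|_{h^p}\|\phi\|_{\mathcal C^1(2Q)}
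\end{equation}
for $g$ supported in a cube $Q$ of fixed size. The same holds with $q$ in place of $p$.

\begin{lem}\label{lem:local}
If $a\in S^{-\gamma}$, then $\|\chi_zT_a^\varphi f\|_{h^q}\lesssim\cN(z)$. If $a\in S^0$ and $G=\chi_zT^\varphi_{a\psi_l}f$, then $|\widehat G(\eta)|\lesssim2^{l(n+1)}\cN(z)$ for all $\eta$, and
\[
|\widehat G(\eta)|\lesssim(2^l+|\eta|)^{-M}\cN(z)
\]
unless $l\geq1$ and $1/(4C_0)\leq2^{-l}|\eta|\leq4C_0$.
\end{lem}

\begin{proof}
Let $R$ be a large constant, and consider first the boundedly many $f_\nu$ with $|\nu-Y(z)|\leq R$. For these, the first assertion follows from admissibility. By \eqref{pairing} we have $|\widehat f_\nu(\xi)|\lesssim\p{\xi}\cN(z)$. Moreover, for $\xi\in\operatorname{supp}\psi_l$, the integral $\int\chi_z(x)e^{i\varphi(x,\xi)-ix\cdot\eta}\dd x$ is bounded. Outside the exceptional range it is $O((2^l+|\eta|)^{-M})$, by \eqref{C0} and integration by parts. This gives the other two assertions.

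Let $f'$ be the sum of the remaining $f_\nu$. It suffices to show that
\[
\|\chi_zT^\varphi_{a\psi_l}f'\|_{\mathcal C^M}\lesssim2^{-lM}\cN(z)\qquad\text{for }a\in S^0.
\]
By \eqref{pairing}, this will follow if every $(x,y)$-derivative of
\[
\int a(\xi)\psi_l(\xi)e^{i\varphi_z(x,\xi)}e^{-i(y-Y(z))\cdot\xi}\dd\xi
\]
is $O(2^{-lM}|y-Y(z)|^{-n-1})$ for $x\in\operatorname{supp}\chi_z$ and $|y-Y(z)|\geq R/2$. For $l\geq1$ this follows from \eqref{reduced} by integration by parts. For $l=0$, write $e^{i\varphi_z}=1+(e^{i\varphi_z}-1)$. The first term contributes a Schwartz function of $y-Y(z)$. Each derivative of the second contribution is the Fourier transform of a compactly supported function $b$ with $|\partial^\alpha b(\xi)|\lesssim|\xi|^{1-|\alpha|}$. A dyadic decomposition then gives
\begin{equation}\label{low}
|\widehat b(y)|\lesssim\sum_{j\leq1}2^{j(n+1)}\p{2^jy}^{-M}\lesssim\p{y}^{-n-1},
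\end{equation}
which completes the proof.
\end{proof}

\begin{lem}\label{lem:annular}
Let $(a_l)_{l\geq0}$ be bounded in $S^0$, and let $G_l=2^{-l\gamma}\chi_zT^\varphi_{a_l\psi_l}f$. Then $\|G\|_{q,2}\lesssim\cN(z)$. If $1<q<\infty$, then also $\|(\sum_{l\leq k}G_l)_k\|_{q,\infty}\lesssim\cN(z)$.
\end{lem}

\begin{proof}
Choose $\Pi$ equal to one on $\{1/(8C_0)\leq|\eta|\leq8C_0\}$ and supported in $\{1/(16C_0)\leq|\eta|\leq16C_0\}$, and an integer $L$ with $2^L\geq512C_0^2$. By splitting the sequence into $L$ parts, we may assume that $a_l=0$ unless $l$ lies in a single residue class $\mathcal L$ modulo $L$. Since $\sum2^{-l\gamma}a_l\psi_l\in S^{-\gamma}$, the function $g=\sum G_l$ satisfies $\|g\|_{h^q}\lesssim\cN(z)$ by Lemma \ref{lem:local}. For $l\in\mathcal L$, set
\[
E_l=G_l-\Pi_lg=(1-\Pi_l)G_l-\sum_{l'\in\mathcal L\setminus\{l\}}\Pi_lG_{l'} .
\]
Lemma \ref{lem:local} shows that $\|\widehat E_l\|_{L^1}\lesssim2^{-l}\cN(z)$. For large $|x-z|$ we have $E_l(x)=-\Pi_lg(x)$, and we can apply \eqref{pairing} to $g$. Together these give
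\[
|E_l(x)|\lesssim2^{-l}\p{x-z}^{-n-1}\cN(z).
\]
Thus the $E_l$ are harmless in both estimates, and the first one follows from \eqref{analysis}.

If $1<q<\infty$, then $\tilde g=\sum_{l\in\mathcal L}\Pi_lg$ satisfies $\|\tilde g\|_{L^q}\lesssim\cN(z)$ by Mikhlin's theorem. By the choice of $L$, the sum of $\Pi_lg$ over $l\in\mathcal L$ with $l\leq k$ is either empty or equal to $\psi_0(2^{-k'}D/(16C_0))\tilde g$, with $k-L<k'\leq k$. Its supremum over a cube of side $2^{-k}$ containing $x$ is $O(\mathcal M\tilde g(x))$. The second estimate follows.
\end{proof}

We can now prove Theorem \ref{linear}. We have $\theta(2^{-k}\cdot)=\sum_{l=0}^k\theta(2^{-k}\cdot)\psi_l$. Under the support assumption in (ii), a non-zero term has $2^{l+1}\geq c_12^k$, and either $l=0$ or $2^{l-1}\leq c_22^k$. So (ii) follows by summing the estimates of Lemma \ref{lem:local}.

For (i), let $G$ and $G^j$, $j\geq0$, be the sequences of Lemma \ref{lem:annular} that correspond to
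\[
a_l=1\qquad\text{and}\qquad a_l(\xi)=2^j\big(\theta(2^{-l-j}\xi)-\theta(0)\big)\psi_0(2^{-l-1}\xi),
\]
respectively, extended by zero to $l<0$. These amplitudes are bounded in $S^0$, uniformly in $l$ and $j$, and
\[
F_k=\theta(0)\sum_{j\geq0}2^{-j\gamma}G_{k-j}+\sum_{j\geq0}2^{-j(\gamma+1)}G^j_{k-j}.
\]
The definition of the norms shows that $\|(G_{k-j})_k\|_{q,2}\lesssim(1+j)\|G\|_{q,2}$ for any sequence $G$. The second sum therefore has $\|\cdot\|_{q,2}$-norm $O(\cN(z))$, and so does the first if $\gamma>0$ or $\theta(0)=0$. If $\gamma=0$, then $1<q<\infty$, and the first sum is covered by the last assertion of Lemma \ref{lem:annular}. As $\|\cdot\|_{q,\infty}\leq\|\cdot\|_{q,2}$, the theorem is proved. \qed

\medskip
In the proof of Proposition \ref{transfer}, the assumption $n\geq2$ was used only for \eqref{reduced}. If $n=1$, then $\varphi_j(x,\xi)=Y_j^\pm(x)\xi$ for $\pm\xi>0$. Phases that are linear in $\xi$ satisfy \eqref{reduced}, and $(p,p,0)$ is admissible for them when $1<p<\infty$. Splitting each $f_j$ into positive and negative frequencies (with smooth cut-offs, and passing to the limit), we obtain the one-dimensional statement made in the introduction.

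\section{The Proof of Theorem \ref{wave} (i)}

If $n=2$, or $A=0$, or $A\geq B$, then $s=-m_*$ and Theorem \ref{main} applies. So let $n\geq3$ and $0<A<B$. By symmetry we may assume that $1/p_1=1/2+A$ and $1/p_2=1/2-B$.

Suppose first that $B\leq2A$, so that $s=(n-1)A+B$. Define $q_1$ by $1/q_1=1/2-(B-A)$. Then $2<q_1<\infty$ and $1<p_1\leq q_1'$. We use the classical fact \cite{St,Br} that $e^{i|D|}\p{D}^{-(n+1)(1/2-1/q)}$ maps $L^{q'}$ into $L^q$ for $2\leq q<\infty$. Combined with Sobolev embedding and Mikhlin's theorem, it shows that $(p_1,q_1,\gamma_1)$ is admissible for
\[
\gamma_1=n(2A-B)+(n+1)(B-A)=s .
\]
The triple $(p_2,2,0)$ is admissible too, and $1/q_1+1/2=1/r$. Proposition \ref{transfer} now gives \eqref{bound} for $m=-s$.

It remains to treat $m<-s$ in the triangle $0\leq2A\leq B\leq1/2$. Let $U_k=e^{i|D|}\psi_k(D)$. It suffices to prove that, for every $\eps>0$,
\begin{equation}\label{single}
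\|U_{k_1}f_1\cdot U_{k_2}f_2\|_{L^r}\lesssim\Lambda^{s+\eps}\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}},\qquad\Lambda=2^{\max\{k_1,k_2\}}.
\end{equation}
Indeed, a Fourier expansion in $(2^{-k_1}\xi_1,2^{-k_2}\xi_2)$ writes the operator with amplitude $\sigma\psi_{k_1}(\xi_1)\psi_{k_2}(\xi_2)$ as a series, indexed by $u\in\Z^{2n}$, of such products applied to translates of the $f_j$. The coefficients are $O(\Lambda^m\p{u}^{-M})$ uniformly in $x$, so we can sum in $u$, $k_1$ and $k_2$. If $p_2=\infty$, we first replace $f_2$ by $\sum_{|l-k_2|\leq1}\psi_l(D)f_2$, whose $L^\infty$-norm is $O(\|f_2\|_{\bmo})$.

Put
\[
P=\frac{4(n-1)}n,\qquad A_c=\frac12-\frac1P=\frac{n-2}{4(n-1)}.
\]
The segment from $(0,0)$ to $(A_c,1/2)$ cuts our triangle into two triangles, on each of which $s$ is linear. By bilinear Riesz--Thorin interpolation, we only need \eqref{single} at their four vertices. At $(0,0)$, $(0,1/2)$ and $(1/4,1/2)$ it follows from the cases already proved, applied to the amplitude $\Lambda^{-s}\psi_0(\xi_1/2\Lambda)\psi_0(\xi_2/2\Lambda)$ and the functions $\psi_{k_j}(D)f_j$. At $(A_c,1/2)$ we have
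\[
p_1=r=P',\qquad p_2=\infty,\qquad s=s_c:=\frac{n-2/n}P .
\]

To deal with this vertex, we replace $U_k$ by an explicit convolution. Fix $\zeta\in\mathcal C_0^\infty(0,\infty)$, positive on $[1/8,2]$, and let
\[
\kappa(t)=\int e^{it\tau}\zeta(\tau)\dd\tau,\qquad K_\lambda(y)=\lambda^{(n+1)/2}\kappa\big(\lambda(1-|y|^2)\big).
\]
With $t=|\xi|/\lambda$, the formula for the Fourier transform of a Gaussian gives
\[
\widehat K_\lambda(\xi)=c\lambda^{1/2}\int e^{i\lambda(\tau+t^2/(4\tau))}\tau^{-n/2}\zeta(\tau)\dd\tau .
\]
The only critical point is $\tau=t/2$. It is non-degenerate, and the phase there equals $|\xi|$. By stationary phase, $\|\widehat K_\lambda\|_{L^\infty}\lesssim1$. Moreover, as $\lambda\to\infty$, the function $e^{-i|\xi|}\widehat K_\lambda(\xi)$ of $t$ converges in $\mathcal C^\infty([1/4,4])$ to a non-zero multiple of $t^{(1-n)/2}\zeta(t/2)$. So there is a large constant $\lambda_0$ such that
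\begin{equation}\label{factor}
U_kf=K_\lambda*b_\lambda*f,\qquad\|b_\lambda\|_{L^1}\lesssim1,\qquad\text{for }\lambda=2^k\geq\lambda_0 .
\end{equation}
For $2^k<\lambda_0$, the kernel of $U_k$ is $O(\p{y}^{-n-1})$, as in \eqref{low}.

We claim that if $\|f_2\|_{L^\infty}\leq1$, then $w=|U_{k_2}f_2|$ satisfies
\begin{equation}\label{morrey}
0\leq w\lesssim\Lambda^{(n-1)/2}\qquad\text{and}\qquad\int_{B(x,\rho)}w^2\lesssim\rho\quad\text{for }x\in\R^n,\ 0<\rho\leq1 .
\end{equation}
This is clear if $2^{k_2}<\lambda_0$. Otherwise $w=|K_\lambda*g|$ with $\lambda=2^{k_2}$ and $g$ bounded, and the first estimate holds because $\|K_\lambda\|_{L^1}\lesssim\lambda^{(n-1)/2}$. For the second, the restriction of $g$ to $\{y:||y-x|-1|\leq2\rho\}$ has $L^2$-norm $O(\rho^{1/2})$, and so does its convolution with $K_\lambda$. On $B(x,\rho)$, the rest of $g$ contributes at most a constant times
\[
\int_{||y|-1|\geq\rho}|K_\lambda(y)|\dd y\lesssim\lambda^{(n-1)/2}\p{\lambda\rho}^{-M}\lesssim\rho^{-(n-1)/2}.
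\]
This proves \eqref{morrey}. The heart of the matter is the following inequality, which we prove in Section \ref{sec:weighted}.

\begin{thm}\label{weighted}
Let $n\geq3$ and $\lambda_0\leq\lambda\leq\Lambda$. If $w$ satisfies \eqref{morrey}, then
\[
\|K_\lambda*(wh)\|_{L^P}\lesssim\Lambda^{s_c}(\log\Lambda)^3\|h\|_{L^P}.
\]
\end{thm}

By duality and \eqref{factor}, this gives \eqref{single} at the last vertex when $2^{k_1}\geq\lambda_0$. When $2^{k_1}<\lambda_0$, we use instead that $|U_{k_1}f_1|^{P'}\lesssim\p{\cdot}^{-n-1}*|f_1|^{P'}$ and that $w^{P'}$ has bounded integrals over unit balls. This completes the proof of Theorem \ref{wave} (i).

\section{Proof of Theorem \ref{weighted}}\label{sec:weighted}

We write $K=K_\lambda$ and assume $n\geq3$. Our first task is to estimate a wave on a unit sphere whose centre is separated from the source of the wave.

\begin{lem}\label{trace}
Let $\rho\geq1/\lambda$, and let $h$ be supported where $\rho\leq|x-x_0|\leq\min\{6\sqrt n\rho,1/2\}$. Then $I=\int|K(y-x_0)||K*h(y)|^2\dd y$ satisfies
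\begin{align}
I&\lesssim\lambda^{(n+3)/2}\rho^{-P/2}\|h\|^2_{L^{2n/(n+2)}},\label{trace1}\\
I&\lesssim\lambda^{n+1/2}\rho^{-n/2}\iint\frac{|h(x)||h(x')|}{|x-x'|^{(n-2)/2}}\dd x\dd x'.\label{trace2}
\end{align}
\end{lem}

\begin{proof}
We may assume that $x_0=0$. The region where $|y|\notin[1/2,2]$ contributes $O(\lambda^{-M}\|h\|_{L^1}^2)$, which is acceptable. Fix $R\in[1/2,2]$ and let
\[
I_R=\int_{\Sph^{n-1}}|K*h(R\omega)|^2\dd\omega .
\]
In estimating $I_R$ we allow constants that grow polynomially in $\lambda|1-R^2|$. As $\kappa$ decays rapidly, the final integration in $R$ against $|K|$ will then multiply our bounds by $O(\lambda^{(n-1)/2})$.

For $x=t\theta$ with $t=|x|$, we have
\[
\lambda(1-|R\omega-x|^2)=\lambda(1-R^2)+\mu_t(\theta\cdot\omega-c_t),\qquad\mu_t=2\lambda Rt,\quad c_t=\frac t{2R}.
\]
On the support of $h$ we have $\mu_t\approx\mu:=\lambda\rho$ and $0<c_t\leq1/2$. Let $\zeta_R(\tau)=e^{i\lambda(1-R^2)\tau}\zeta(\tau)$ and $\kappa_R(v)=\int e^{iv\tau}\zeta_R(\tau)\dd\tau$, and define
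\[
\cR_ta(\omega)=\int_{\Sph^{n-1}}\kappa_R\big(\mu_t(\theta\cdot\omega-c_t)\big)a(\theta)\dd\theta .
\]
With $h_t(\theta)=t^{n-1}h(t\theta)$, we get
\begin{equation}\label{TT}
I_R=\lambda^{n+1}\iint\big(\cR_{t'}^*\cR_th_t,h_{t'}\big)_{L^2(\Sph^{n-1})}\dd t\dd t'.
\end{equation}

We first show that
\begin{equation}\label{energy}
\|\cR_t\|_{L^2\to L^2}\lesssim\mu^{-n/2}.
\end{equation}
By the Funk--Hecke formula, $\cR_t$ acts on spherical harmonics of degree $l$ as multiplication by
\[
(2\pi)^{n/2}i^l\int(\mu_t\tau)^{1-n/2}J_\nu(\mu_t\tau)e^{-i\mu_tc_t\tau}\zeta_R(\tau)\dd\tau,\qquad\nu=l+\frac n2-1 .
\]
In Schl\"afli's formula
\[
J_\nu(v)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(v\sin\phi-\nu\phi)}\dd\phi-\frac{\sin\nu\pi}\pi\int_0^\infty e^{-v\sinh\phi-\nu\phi}\dd\phi,
\]
the last term is $O(1/v)$ uniformly in $\nu$. Integrating in $\tau$ first, we bound the eigenvalue by a constant times
\[
\mu^{1-n/2}\Big(\int_{-\pi}^\pi\p{\mu(\sin\phi-c_t)}^{-2}\dd\phi+\mu^{-1}\Big).
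\]
Since $c_t\leq1/2$, this is $O(\mu^{-n/2})$, and \eqref{energy} follows.

Next we show that the kernel
\[
G=\int_{\Sph^{n-1}}\kappa_R\big(\mu_t(\theta\cdot\omega-c_t)\big)\overline{\kappa_R\big(\mu_{t'}(\theta'\cdot\omega-c_{t'})\big)}\dd\omega
\]
of $\cR_{t'}^*\cR_t$ satisfies
\begin{equation}\label{dispersive}
|G|\lesssim\mu^{-n/2}|x-x'|^{-(n-2)/2},\qquad x=t\theta,\quad x'=t'\theta'.
\end{equation}
Let $\beta\in[0,\pi]$ be the angle between $\theta$ and $\theta'$. Write $\omega=\alpha\theta+\sqrt{1-\alpha^2}\,\omega'$, with $\omega'$ in the unit sphere $\Sph^{n-2}$ of $\theta^\perp$. Then $\mathrm d\omega=(1-\alpha^2)^{(n-3)/2}\dd\alpha\dd\omega'$. In suitable coordinates, the argument of the second factor in $G$ is $X+Z\omega_1'$, where
\[
X=\mu_{t'}(\alpha\cos\beta-c_{t'}),\qquad Z=\mu_{t'}\sqrt{1-\alpha^2}\sin\beta .
\]
We have
\[
\Big|\int_{\Sph^{n-2}}\kappa_R(X+Z\omega_1')\dd\omega'\Big|\lesssim(1+|X|+Z)^{-(n-2)/2}.
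\]
For $|X|>2Z$ this follows from the decay of $\kappa_R$. For $|X|\leq2Z$ it follows from the decay of the Fourier transform of the measure on $\Sph^{n-2}$, because $\zeta_R$ vanishes near zero. Furthermore, since $c_t\leq1-c_t\leq\sqrt{1-\alpha^2}+|\alpha-c_t|$,
\[
\frac{|x-x'|}{2R}\leq|c_t\cos\beta-c_{t'}|+c_t\sin\beta\leq\frac{|X|+Z}{\mu_{t'}}+2|\alpha-c_t|.
\]
Hence $\mu|x-x'|\lesssim(1+|X|+Z)\p{\mu(\alpha-c_t)}$, and so
\[
|G|\lesssim(\mu|x-x'|)^{-(n-2)/2}\int\p{\mu(\alpha-c_t)}^{-2}\dd\alpha .
\]
This is \eqref{dispersive}. Inserting it in \eqref{TT} gives \eqref{trace2}.

Finally, let $q=2n/(n+2)$. Interpolating between \eqref{energy} and \eqref{dispersive}, and using $|x-x'|\geq|t-t'|$, we find that
\[
\|\cR_{t'}^*\cR_t\|_{L^q\to L^{q'}}\lesssim(\mu^{-n})^{1-2/n}\big(\mu^{-n/2}|t-t'|^{-(n-2)/2}\big)^{2/n}=\mu^{1-n}|t-t'|^{-1+2/n}.
\]
The one-dimensional Hardy--Littlewood--Sobolev inequality now yields
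\[
I_R\lesssim\lambda^{n+1}\mu^{1-n}\Big(\int\|h_t\|^q_{L^q}\dd t\Big)^{2/q}\approx\lambda^{n+1}\mu^{1-n}\rho^{(n-1)(n-2)/n}\|h\|_{L^q}^2=\lambda^2\rho^{-P/2}\|h\|_{L^q}^2 ,
\]
which gives \eqref{trace1}.
\end{proof}

Fix a power of two $\rho_0$ with $\sqrt n\rho_0\leq1/2$.

\begin{prop}\label{restricted}
Let $Q_0$ be a dyadic cube of side $\rho_0$, and let $1\leq W\lesssim\Lambda^{(n-1)/2}$. Suppose that $E\subset Q_0$ satisfies $|E\cap B(x,\rho)|\lesssim\rho W^{-2}$ for all $x$ and all $\rho\leq1$. If $|h|\leq\one_E$, then
\[
\|K*h\|_{L^P}\lesssim\Lambda^{s_c}(\log\Lambda)W^{-1}|E|^{1/P}.
\]
\end{prop}

\begin{proof}
For a set $Q$, write $u_Q=K*(h\one_Q)$. If $Q\subset Q_0$ is a cube of side $\rho$, then
\begin{equation}\label{trivial}
\|u_Q\|_{L^2}^2\lesssim|E\cap Q|,\qquad\|u_Q\|_{L^\infty}\lesssim\lambda^{(n+1)/2}\rho W^{-2}.
\end{equation}
Let $\mathcal D_j$ be the family of dyadic subcubes of $Q_0$ of side $\rho_j=2^{-j}\rho_0$, and choose $J$ with $\rho_J\approx\lambda^{-1/2}$. For $Q,Q'\in\mathcal D_j$, write $Q\sim Q'$ if $\rho_j\leq|x-x'|\leq6\sqrt n\rho_j$ for all $x\in Q$ and $x'\in Q'$. We claim that, at every point $y$,
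\begin{equation}\label{broad}
|K*h|\leq3^n\max_{Q\in\mathcal D_J}|u_Q|+6^n\sum_{j=1}^J\ \max_{\substack{Q,Q'\in\mathcal D_j\\Q\sim Q'}}\min\{|u_Q|,|u_{Q'}|\}.
\end{equation}
To see this, start with $V_0=Q_0$, and suppose that $V_{j-1}$ is a union of cubes from $\mathcal D_{j-1}$ lying in a cube of side $3\rho_{j-1}$. Among the at most $6^n$ cubes of $\mathcal D_j$ in $V_{j-1}$, let $Q'$ maximise $|u_{Q'}(y)|$. Let $V_j$ be the union of those that touch $Q'$, including $Q'$ itself. Each of the other cubes $Q$ satisfies $Q\sim Q'$ and $|u_Q(y)|\leq|u_{Q'}(y)|$. Thus $|u_{V_{j-1}}(y)-u_{V_j}(y)|$ is at most $6^n$ times the $j$-th maximum in the sum, and \eqref{broad} follows.

Each cube is related to boundedly many others, and $J\lesssim\log\Lambda$. It therefore suffices to bound the integrals of $|u_Q|^P$ for $Q\in\mathcal D_J$, and of $\min\{|u_Q|,|u_{Q'}|\}^P$ for $Q\sim Q'$, by a constant times
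\begin{equation}\label{target}
\Lambda^{n-2/n}W^{-P}|E\cap Q|.
\end{equation}

For $Q\in\mathcal D_J$, \eqref{trivial} gives
\[
\int|u_Q|^P\lesssim(\lambda^{n/2}W^{-2})^{P-2}|E\cap Q|=\lambda^{n-2}W^{4/n}\,W^{-P}|E\cap Q|.
\]
As $W^{4/n}\lesssim\Lambda^{2-2/n}$, this is bounded by \eqref{target}.

Now let $Q\sim Q'$ have side $\rho$. By Fubini's theorem,
\begin{equation}\label{cubic}
\int|u_Q||u_{Q'}|^2\leq|E\cap Q|\sup_{x_0\in Q}\int|K(y-x_0)||u_{Q'}(y)|^2\dd y,
\end{equation}
and Lemma \ref{trace} applies to the last integral. If $n\geq4$, then $P-3=1-4/n\geq0$. By \eqref{trivial}, \eqref{cubic} and \eqref{trace1},
\[
\int\min\{|u_Q|,|u_{Q'}|\}^P\lesssim\big(\lambda^{\frac{n+1}2}\rho W^{-2}\big)^{1-\frac4n}\,\lambda^{\frac{n+3}2}\rho^{-\frac P2}(\rho W^{-2})^{1+\frac2n}\,|E\cap Q|.
\]
The total power of $\rho W^{-2}$ is $2-2/n=P/2$, so $\rho$ cancels. The total power of $\lambda$ is $n-2/n$, so we obtain \eqref{target}.

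If $n=3$, then $P=8/3$. The hypothesis on $E$ gives $\int_{E\cap Q'}|x-x'|^{-1/2}\dd x'\lesssim\rho^{1/2}W^{-2}$ for $x\in Q'$. The double integral in \eqref{trace2}, for the function $h\one_{Q'}$, is then $O(\rho^{3/2}W^{-4})$. So \eqref{cubic} is $O(\lambda^{7/2}W^{-4}|E\cap Q|)$, and by H\"older's inequality
\[
\int\min\{|u_Q|,|u_{Q'}|\}^{8/3}\leq\Big(\int|u_Q|^2\Big)^{1/3}\Big(\int|u_Q||u_{Q'}|^2\Big)^{2/3}\lesssim\lambda^{7/3}W^{-8/3}|E\cap Q|.
\]
This is again bounded by \eqref{target}.
\end{proof}

To prove Theorem \ref{weighted}, suppose first that $h$ is supported in a dyadic cube $Q_0$ of side $\rho_0$ and that $\|h\|_{L^P}=1$. The part of $wh$ where $|h|>\Lambda^n$ has $L^1$-norm $O(\Lambda^{-(n+1)/2})$. Since $\|K\|_{L^P}\lesssim\lambda^{(n+1)/2}$, it contributes $O(1)$. The rest of $Q_0$ splits into $O((\log\Lambda)^2)$ sets $E$, on each of which $1+w\approx W$ and $1+|h|\approx H$ for some powers of two $W$ and $H$. By \eqref{morrey}, each such $E$ satisfies the hypothesis of Proposition \ref{restricted}. Its contribution is therefore
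\[
O\big(\Lambda^{s_c}(\log\Lambda)H|E|^{1/P}\big)=O(\Lambda^{s_c}\log\Lambda).
\]
This proves the theorem for such $h$. In addition, $\|wh\|_{L^1}\lesssim1$ by \eqref{morrey}, so $|K*(wh)(y)|\lesssim\operatorname{dist}(y,Q_0)^{-n-1}$ when this distance exceeds $2$. The general case follows by summing over the cubes $Q_0$. \qed

\section{Proof of Theorems \ref{main} (ii) and \ref{wave} (ii)}

Let $\zeta_0$ be smooth, equal to one on $\{1\leq|\xi|\leq3\}$ and supported in $\{1/2\leq|\xi|\leq4\}$. We take
\[
\sigma(\Xi)=\sum_{k\geq1}100^{km}\prod_{j=1}^N\zeta_0(100^{-k}\xi_j)\in S^m_{1,0}(n,N).
\]
For the indices with $p_j<2$ we use a phase $x\cdot\xi+\phi(\xi)$ and a function $f$. For the others we use the phase $x\cdot\xi+|\xi|$ and a function $g$. Both $\widehat f$ and $\widehat g$ will be supported in $\{\lambda\leq|\xi|\leq3\lambda\}$, where $\lambda=100^k$ is large. Their Hardy space and $\bmo$ norms are then comparable to their Lebesgue norms. The output of the operator is $\lambda^m$ times a product of copies of $e^{i\phi(D)}f$ and $e^{i|D|}g$.

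Given $\eps>0$, we shall find a set $E$ and numbers $V,\ell>0$ such that
\begin{align}
|e^{i\phi(D)}f|&\gtrsim|E|^{-1/2}\ \text{ on }E,&\|f\|_{L^{p_j}}&\lesssim V^{1/p_j-1/2}&&(p_j<2),\label{f}\\
|e^{i|D|}g|&\gtrsim|E|^{-1/2}\ \text{ on }E',&\|g\|_{L^{p_j}}&\lesssim\lambda^\eps\ell^{1/p_j-1/2}&&(p_j\geq2),\label{g}
\end{align}
where $E'\subset E$ and $|E'|\approx|E|$. Since $1/r-N/2=A-B$, the estimate \eqref{bound} then forces
\begin{equation}\label{necessary}
\Big(\frac{|E|}V\Big)^A\Big(\frac\ell{|E|}\Big)^B\lesssim\lambda^{-m+N\eps}.
\end{equation}
This is so for $r=\infty$ as well. Indeed, $\widehat g$ will be supported in a narrow cone, so $(e^{i|D|}g)^N$ has its spectrum where $|\xi|\approx\lambda$, and its $\bmo$ and $L^\infty$ norms are comparable.

We begin with $f$. Let $2\leq d\leq n$ and write $x=(x',x'')\in\R^d\times\R^{n-d}$. We consider two settings. In the first, $\mu=\lambda^{1/2}$ and $\phi(\xi)=|\xi|$. In the second, $\mu=\lambda$ and $\phi$ is a real function, homogeneous of degree one and smooth away from the origin, that equals $|\xi'|$ for $|\xi''|\leq|\xi'|$. Define
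\[
\widehat v(\xi)=(\lambda^d\mu^{n-d})^{-1/2}\zeta_1(|\xi'|/\lambda)\zeta_2(\xi''/\mu).
\]
Here $\zeta_1\in\mathcal C_0^\infty(1,2)$ and $\zeta_2\in\mathcal C_0^\infty(B(0,1))$ are non-negative, and equal to one near $3/2$ and $0$ respectively. Put
\[
R_C=\{|x'|\leq C/\lambda,\ |x''|\leq C/\mu\},\qquad S_C=\{||x'|-1|\leq C/\lambda,\ |x''|\leq C/\mu\}.
\]
Clearly $\|v\|_{L^p}\approx|R_1|^{1/p-1/2}$, and $|v|\gtrsim|R_1|^{-1/2}$ on $R_c$ for small $c$. We also have
\begin{equation}\label{profile}
|e^{\pm i\phi(D)}v(x)|\lesssim|S_1|^{-1/2}\p{\lambda(|x'|-1)}^{-M}\p{\mu x''}^{-M}.
\end{equation}
To see this, note that in both settings $\phi(\xi)-|\xi'|$ is a function of $(|\xi'|/\lambda,\xi''/\mu)$ whose derivatives are all bounded on the support of $\widehat v$. Its exponential can thus be absorbed in the cut-off. Now use polar coordinates in $\xi'$. For $|x'|\geq1/2$, the angular integral is a sum of two terms $e^{\pm i|x'||\xi'|}a_\pm(|x'||\xi'|)$, with symbols $a_\pm$ of order $-(d-1)/2$. Integration by parts in $|\xi'|$ and $\xi''$ then gives \eqref{profile}. For $|x'|<1/2$ the phase is non-stationary in $|\xi'|$, and we integrate by parts directly.

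This leads to two ways of achieving \eqref{f}. In the \emph{spreading} case we take $f=v$ and $V=|R_1|$. By \eqref{profile} and Plancherel's theorem, if $C$ is large then $|e^{i\phi(D)}v|\gtrsim|S_1|^{-1/2}$ on a subset of $S_C$ of measure comparable to $|S_1|$. This subset may be taken invariant under rotations of $x'$. We let $E$ be its intersection with a small fixed ball about $e_1$, so that $|E|\approx|S_1|$, and we put $\ell=1$ and $e=e_2$. In the \emph{focusing} case we use the first setting with $d=n-1$, and take $f=e^{-i|D|}v$, $V=|S_1|$ and $E=R_c$. Here we put $\ell=\lambda^{-1/2}$ and $e=e_n$.

We construct $g$ by the usual device of random signs. Let $\widehat\omega\geq0$ be a bump function supported in a ball about $3e/2$, so small that $|\omega|\gtrsim1$ on $[-1,1]^n$. Let $\Omega=e^{-i|D|}[\omega(\lambda\cdot)]$. Convolving \eqref{profile} for $d=n$ with $\omega(\lambda\cdot)$, we see that
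\[
|\Omega(y)|\lesssim\lambda^{-(n-1)/2}\p{\lambda(|y|-1)}^{-M}.
\]
By non-stationary phase, $\Omega=O(\lambda^{-M})$ outside a small neighbourhood of $e$. Let $\Gamma$ be the set of $x\in\lambda^{-1}\Z^n$ for which $x+[0,1/\lambda]^n$ meets $E$, so that $\#\Gamma\approx\lambda^n|E|$. With independent random signs, set
\[
g=|E|^{-1/2}\sum_{x\in\Gamma}\pm\,\Omega(\cdot-x),\qquad\Sigma=|E|^{-1}\sum_{x\in\Gamma}|\Omega(\cdot-x)|^2 .
\]
Then $\|\Sigma\|_{L^1}\approx1$, and we claim that $\|\Sigma\|_{L^\infty}\lesssim1/\ell$. We need only consider points $y$ such that $y-x$ is close to $e$ for some, and hence for all, $x\in\Gamma$. For such $y$,
\[
\Sigma(y)\lesssim\frac\lambda{|E|}\int_{E^*}\p{\lambda(|y-x|-1)}^{-2}\dd x .
\]
Here $E^*$ is the intersection of $S_{C'}$ with a small ball about $e_1$ in the spreading case, and $E^*=R_{C'}$ in the focusing case, for a constant $C'$. In the first case we integrate first along the orbits of the rotations of the $(x_1,x_2)$-plane, and in the second case along lines parallel to $e_n$. These curves have tangents close to $e$, so the derivative of $|y-x|$ along them has modulus comparable to one. The integral is therefore $O(|E|/(\lambda\ell))$, and the claim follows.

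Khintchine's inequality now gives
\[
\mathbb E\|g\|_{L^q}^q\lesssim\int\Sigma^{q/2}\lesssim\ell^{1-q/2}\qquad(2\leq q<\infty).
\]
On the other hand, $e^{i|D|}g=|E|^{-1/2}\sum_{x\in\Gamma}\pm\,\omega(\lambda(\cdot-x))$. By the Paley--Zygmund inequality, at each point of $E$ we have $|e^{i|D|}g|\gtrsim|E|^{-1/2}$ with probability at least some $c_0>0$. So, with probability at least $c_0/2$, this lower bound holds on a set $E'\subset E$ with $|E'|\geq c_0|E|/2$. By Markov's inequality, we can choose the signs so that in addition $\|g\|_{L^q}\lesssim\ell^{1/q-1/2}$ for any prescribed finite set of finite exponents $q\geq2$. For $p_j=\infty$ we use Bernstein's inequality $\|g\|_{L^\infty}\lesssim\lambda^{n/q}\|g\|_{L^q}$ with $q$ large. This proves \eqref{g}.

Letting $\lambda\to\infty$ and then $\eps\to0$ in \eqref{necessary}, we obtain the following lower bounds for $-m$.
\[
\begin{array}{c|c|c|c|c|c|c}
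\phi&d&\text{case}&|E|&V&\ell&-m\geq\\ \hline
|\xi|&n&\text{spreading}&\lambda^{-1}&\lambda^{-n}&1&(n-1)A+B\\
|\xi|&2&\text{spreading}&\lambda^{-n/2}&\lambda^{-n/2-1}&1&A+nB/2\\
|\xi|&n-1&\text{focusing}&\lambda^{1/2-n}&\lambda^{-3/2}&\lambda^{-1/2}&(n-1)B-(n-2)A\\
|\xi'|&2&\text{spreading}&\lambda^{1-n}&\lambda^{-n}&1&A+(n-1)B
\end{array}
\]
The first and last rows prove Theorem \ref{main} (ii). The first three rows involve only the wave phase, and they prove Theorem \ref{wave} (ii). The third row requires $n\geq3$, but it is not needed when $n=2$. \qed

\begin{thebibliography}{99}

\bibitem{BG} J.~Bourgain and L.~Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{Br} P.~Brenner, \emph{On $L_p$--$L_{p'}$ estimates for the wave-equation}, Math. Z. \textbf{145} (1975), 251--254.

\bibitem{CM} R.~Coifman and Y.~Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

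\bibitem{DSFS} D.~Dos Santos Ferreira and W.~Staubach, \emph{Global and local regularity of Fourier integral operators on weighted and unweighted spaces}, Mem. Amer. Math. Soc. \textbf{229} (2014).

\bibitem{FJ} M.~Frazier and B.~Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{GP} L.~Grafakos and M.~Peloso, \emph{Bilinear Fourier integral operators}, J. Pseudo-Differ. Oper. Appl. \textbf{1} (2010), 161--182.

\bibitem{IRS} A.~Israelsson, S.~Rodr\'iguez-L\'opez and W.~Staubach, \emph{Local and global estimates for hyperbolic equations in Besov--Lipschitz and Triebel--Lizorkin spaces}, Anal. PDE \textbf{14} (2021), 1--44.

\bibitem{KMT1} T.~Kato, A.~Miyachi and N.~Tomita, \emph{Estimates for some bilinear wave operators}, Rev. Mat. Iberoam. \textbf{40} (2024), 1571--1608; arXiv:2305.17870.

\bibitem{KMT2} T.~Kato, A.~Miyachi and N.~Tomita, \emph{Estimates for a certain bilinear Fourier integral operator}, arXiv:2306.14665.

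\bibitem{RRS1} S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach, \emph{On the boundedness of certain bilinear Fourier integral operators}, arXiv:1111.4653; see also \emph{On the boundedness of certain bilinear oscillatory integral operators}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6971--6995.

\bibitem{RRS2} S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach, \emph{A Seeger--Sogge--Stein theorem for bilinear Fourier integral operators}, Adv. Math. \textbf{264} (2014), 1--54.

\bibitem{RRS3} S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach, \emph{Global boundedness of a class of multilinear Fourier integral operators}, Forum Math. Sigma \textbf{9} (2021), e14.

\bibitem{RS} S.~Rodr\'iguez-L\'opez and W.~Staubach, \emph{Estimates for rough Fourier integral and pseudodifferential operators and applications to the boundedness of multilinear operators}, J. Funct. Anal. \textbf{264} (2013), 2356--2385.

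\bibitem{RuS} M.~Ruzhansky and M.~Sugimoto, \emph{A local-to-global boundedness argument and Fourier integral operators}, J. Math. Anal. Appl. \textbf{473} (2019), 892--904.

\bibitem{SSS} A.~Seeger, C.~Sogge and E.~Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. \textbf{134} (1991), 231--251.

\bibitem{St} R.~Strichartz, \emph{Convolutions with kernels having singularities on a sphere}, Trans. Amer. Math. Soc. \textbf{148} (1970), 461--471.

\bibitem{Tao} T.~Tao, \emph{Endpoint bilinear restriction theorems for the cone, and some sharp null form estimates}, Math. Z. \textbf{238} (2001), 215--268.

\bibitem{Tr} H.~Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, Basel, 1992.

\end{thebibliography}

\end{document}
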